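\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\wc}{{\mathcal W}}
\newcommand{\nc}{{\mathcal N}}
\newcommand{\xc}{{\mathcal X}}
\newcommand{\ec}{{\mathcal E}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{preexample}[theorem]{Example}
\newenvironment{example}{\begin{preexample}\rm}{\end{preexample}}
\newtheorem{preremark}[theorem]{Remark}
\newenvironment{remark}{\begin{preremark}\rm}{\hfill$\Diamond$\end{preremark}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
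\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title{Analytic geodesic rays in the space of K\"ahler metrics\\ exist only on uniruled manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a compact K\"ahler manifold, the continuation of a real analytic Hamiltonian flow to imaginary time gives a short geodesic in the space of K\"ahler metrics. We prove that if the Hamiltonian is not constant and this geodesic exists for all positive time, then the canonical bundle is not pseudoeffective, so that the manifold is uniruled. Thus on complex tori, Calabi--Yau manifolds and manifolds of general type, every nontrivial analytic geodesic leaves the space of K\"ahler metrics in finite time, in both directions. It follows that Donaldson's geodesic stability conjecture has no real analytic version. The theorem is false for $C^\infty$ Hamiltonians in general, but it holds for those with finitely many minima.
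\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\omega,J_0)$ be a compact connected K\"ahler manifold. Since the work of Semmes \cite{Se} and Donaldson \cite{Do1}, geodesics for the Mabuchi metric \cite{M} have been understood as Hamiltonian flows run in imaginary time. For real analytic data and short time this is literally true. Mour\~ao and Nunes \cite{MN} construct the complex time flow $\varphi_\tau$ of an analytic Hamiltonian $h$ by Lie series, and prove that the K\"ahler structures $(\omega,\varphi_{it}^*J_0)$ form a geodesic. (See also \cite{BLU}, and \cite{DZ} for the quantization of these geodesics.) They also give examples which reach the boundary of the space of K\"ahler structures in finite time. We ask when the geodesic can instead exist for all $t\geq0$.

This question comes up in two settings. In K\"ahler geometry, Donaldson \cite{Do1} proposed that the absence of a constant scalar curvature metric should be detected by an infinite geodesic ray. A version of this for rays of finite energy was proved by Chen and Cheng \cite{CC}. In geometric quantization, rays are the paths along which K\"ahler polarizations are deformed to real and mixed ones \cite{BFMN,MN,LW}.

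The standard analytic rays on compact manifolds come from symmetry. They are generated by convex functions of a moment map \cite{Gu,BFMN,LW}, or come from a degeneration to a smooth manifold with a $\C^*$-action \cite{AT}. In the other direction, Rubinstein and Zelditch studied the lifespan for invariant data on toric and abelian varieties \cite{RZ2}, and found an obstruction to short time existence for smooth data \cite{RZ3}. Berndtsson \cite{Be} showed that regular geodesics defined for all $t\in\R$ are induced by holomorphic vector fields. There is no such rigidity for rays, and we know of no earlier restriction on the manifolds which carry them. We prove the following.

\begin{theorem}\label{main}
Let $(M,\omega,J_0)$ be a compact connected K\"ahler manifold with $\omega$ real analytic, and let $h:M\to\R$ be real analytic and not constant. Suppose that there is a smooth geodesic ray of K\"ahler potentials $\phi_t$, $t\in[0,\infty)$, with $\phi_0=0$ and $\dot\phi_0=-2h$. Then the canonical bundle $K_M$ is not pseudoeffective. Consequently $M$ is uniruled, that is, covered by rational curves.
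\end{theorem}

The last sentence follows from the previous one by \cite{BDPP} when $M$ is projective, and by \cite{Ou} in general. No symmetry is assumed, nor any nondegeneracy of the critical set of $h$. If the Hamiltonian vector field of $h$ is Killing, the theorem is the classical statement that a K\"ahler manifold with a Hamiltonian isometric flow is uniruled \cite{Fu,Li}. McDuff \cite{McD} proved a symplectic version of that statement for circle actions. Theorem \ref{main} shows that the existence of the flow on a half-plane of complex times is already enough.

The proof is by contradiction. If $K_M$ is pseudoeffective, $M$ has a volume form whose logarithm is almost plurisubharmonic. In Section \ref{svol} we show that the complexified flow contracts this form exponentially. In Section \ref{smin} we deduce that the minimum set of $h$ contains a coisotropic submanifold $S$ whose tangent spaces span $TM$ over $\C$. Since $h$ vanishes to even order along $S$, the orbits on opposite sides of $S$ run in opposite directions. After rescaling, their two half-planes of complex time fit together into an entire curve, along which the volume form gives a subharmonic function decaying in both imaginary directions. This is impossible (Section \ref{sproof}). The estimate that allows us to pass to the limit is in Section \ref{scross}. Consequences and examples are in Section \ref{sex}.

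Several of the tools are borrowed. The use of holomorphic maps to the Siegel domain along the leaves of a Monge--Amp\`ere foliation goes back to Bedford and Burns \cite{BB} and Lempert and Sz\H{o}ke \cite{LS}. The lift of the leaves to a holomorphic symplectic manifold is due to Semmes \cite{Se} and Donaldson \cite{Do2}. We also rely on Tian's $\alpha$-invariant \cite{Ti} and on extension theorems of Siciak \cite{Si} and Ivashkovich \cite{Iv}.

\section{The complexified flow along a geodesic ray}\label{sflow}

In Sections \ref{sflow} to \ref{sproof} we fix a smooth ray $\phi_t$, with $\phi_0=0$ and $\dot\phi_0=-2h$. Real analyticity is not used before Section \ref{smin}. Let $n=\dim_\C M$. Adding a multiple of $t$ to $\phi_t$, we may assume that $\min h=0$. If $\kappa_0$ is a local potential for $\omega$, we write $\kappa_t=\kappa_0+\phi_t$ and
$$
\omega_t=\ddb\kappa_t=ig_{j\bar k}\,dz^j\wedge d\bar z^k>0 .
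$$
The geodesic equation is $\ddot\phi=g^{j\bar k}\dot\phi_j\dot\phi_{\bar k}$. Let $\HH$ be the upper half-plane, and write $\tau=s+it$. The letters $C$ and $c$ denote large and small positive constants, which may change from line to line.

We recall the following from \cite{Se,Do1,Do2}. Let $\varphi_s$ be the flow of $X_h$, where $\iota_{X_h}\omega=dh$. Let $\varphi_{it}$ be the flow of the time dependent vector field whose $(1,0)$ part is $-\frac12g^{j\bar k}\dot\phi_{\bar k}\partial_j$, and put $\varphi_\tau=\varphi_{it}\circ\varphi_s$. Then
\begin{equation}\label{moser}
\varphi_\tau^*\omega_t=\omega,\qquad \dot\phi_t\circ\varphi_\tau=-2h,
\end{equation}
and for each $x\in M$ the map $\tau\mapsto\varphi_\tau(x)$ is holomorphic on $\HH$. We call it the {\it leaf} of $x$. Along a leaf, the functions $p_j=\partial\kappa_t/\partial z^j$ are holomorphic in $\tau$, and
\begin{equation}\label{action}
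\partial_\tau\big(\kappa_t(\varphi_\tau x)\big)=ih(x)+p_j\,\partial_\tau\varphi_\tau^j(x).
\end{equation}
In particular $\kappa_t$ is harmonic along leaves. All these facts are checked by direct differentiation.

By (\ref{moser}), $\phi_t$ decreases with $t$. It vanishes at the minima of $h$, whose leaves are constant. Hence $\sup\phi_t=0$, and the function
$$
w(\tau,x)=-\phi_t(\varphi_\tau x)=\kappa_0(\varphi_\tau x)-\kappa_t(\varphi_\tau x)
$$
satisfies $0\le w\le 2t\max h$. Along a leaf, $\ddb w$ is the pull-back of $\omega$. Like the other functions on $\overline\HH\times M$ considered below, $w$ is {\it equivariant}: $w(\tau+s,x)=w(\tau,\varphi_sx)$ for $s\in\R$.

Let $J_\tau=\varphi_\tau^*J_0$, and let $\gamma_\tau$ be the metric of $(\omega,J_\tau)$.

\begin{lemma}\label{schwarz}
There is $N>0$ such that $\gamma_\tau\le C(2+|\tau|)^N\gamma_0$ and, along every leaf,
$$
(\partial_s^2+\partial_t^2)\log\det(g_{j\bar k})\le \frac{N}{(1+t)^2}.
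$$
\end{lemma}

\begin{proof}
Use holomorphic coordinates, unitary at $x$, and write $d\varphi_\tau(v)=Av+B\bar v$. The matrices $A,B$ are holomorphic in $\tau$. By (\ref{moser}), $Z=A^{-1}B$ is symmetric, $ZZ^*<1$, and
\begin{equation}\label{det}
\det(g_{j\bar k})\,|\det A|^2\det(1-ZZ^*)=1 .
\end{equation}
Thus $J_\tau(x)$ is represented by a holomorphic map $Z$ from $\HH$ to the Siegel disc. By the Schwarz lemma, its speed in the invariant metric is at most $C/t$. This speed is a continuous equivariant function, so it is bounded for $t\le1$. Hence it is at most $C/(1+t)$.

Since $-\log\det(1-ZZ^*)$ is a potential for the invariant metric, (\ref{det}) gives the second inequality. Joining $0$ to $\tau$ by segments through $i|\tau|$ and $s+i|\tau|$, we see that $J_\tau(x)$ is at distance at most $C\log(2+|\tau|)$ from $J_0(x)$. This gives the first one.
\end{proof}

Let $\pi:\wc\to M$ be the holomorphic affine bundle obtained by gluing the cotangent bundles of charts, with fibre coordinates $p_j$, in such a way that
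$$
q=p_j\,dz^j-\partial\kappa_0
$$
is a globally defined $(1,0)$-covector. It carries the holomorphic symplectic form $\omega_\C=dp_j\wedge dz^j$. If $u$ is a real $C^2$ function, $\omega_\C$ restricts to $i(\omega+\ddb u)$ on the graph $\{q=\partial u\}$, so this graph is Lagrangian for $\re\omega_\C$. We identify $M$ with $\{q=0\}$, a totally real submanifold of maximal dimension. Each leaf has the holomorphic lift
$$
\widetilde\varphi_\tau(x)=\big(\varphi_\tau x,\ q=\partial\phi_t\big)\in\wc ,
$$
which lies in $M$ for real $\tau$.

The function $1+|q|_\omega^2$ is the squared norm of the holomorphic section $(1,p)$ of $\pi^*V$, where $V$ is the Hermitian holomorphic extension of ${\mathcal O}_M$ by $T^*M$ defined by the same gluing. The curvature of $V$ is bounded. So we can fix $C_0\ge1$ such that
$$
\ell(\tau,x)=\log\big(1+|q(\widetilde\varphi_\tau x)|_\omega^2\big)+C_0\,w(\tau,x)
$$
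is subharmonic in $\tau$. It is nonnegative and vanishes for real $\tau$. We define two growth rates,
$$
a(x)=\sup_{\tau\in\HH}\frac{w(\tau,x)}{t},\qquad b(x)=\sup_{\tau\in\HH}\frac{\ell(\tau,x)}{t}\in[0,\infty].
$$
They are lower semicontinuous and invariant under $\varphi_s$, and $a$ is bounded. Since $\partial_tw=2h$ at $t=0$,
\begin{equation}\label{hab}
2h\le a\le b .
\end{equation}

\section{Action on volume forms}\label{svol}

{\it From here to the end of Section \ref{sproof} we assume that $K_M$ is pseudoeffective.}

There is $\alpha>0$ such that $\int_Me^{-\alpha u}\omega^n\le C$ for all $\omega$-plurisubharmonic $u$ with $\sup u=0$ \cite{Ti}. By Green's formula, these functions also form a relatively compact subset of $W^{1,1}$. Hence $\phi_t$ decreases to an $\omega$-plurisubharmonic function $\phi_\infty$, and $\partial\phi_t\to\partial\phi_\infty$ in $L^1$. Fix
$$
\ve=\alpha/4,\qquad \beta=\min\{1/4,\ \alpha/(4C_0)\}.
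$$
By Demailly's regularization theorem \cite{De}, $K_M$ has a singular metric with analytic singularities, smooth away from them, whose curvature is at least $-\ve\omega$. In other words, there is a volume form $\mu$, with continuous local densities $e^\psi$ vanishing only on a proper analytic subset, such that $\ddb\psi\ge-\ve\omega$. Put
$$
R(\tau,x)=\log\frac{e^{-\ve\phi_t}\mu}{\omega_t^n}(\varphi_\tau x),\qquad \nu_t=e^{R(it,\cdot)}\omega^n .
$$
Then $\varphi_{it}$ pushes $\nu_t$ forward to $e^{-\ve\phi_t}\mu$. Thus $c\le\nu_t(M)\le C$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{integral}
\int_Me^{R(\tau,\cdot)+\beta\ell(\tau,\cdot)}\omega^n=\int_Me^{-(\ve+\beta C_0)\phi_t}\big(1+|\partial\phi_t|^2_\omega\big)^\beta\mu\le C
\end{equation}
for all $\tau$. Locally, $R=(\psi+\ve\kappa_0)-\ve\kappa_t-\log\det(g_{j\bar k})$ up to a constant. By Lemma \ref{schwarz}, $R-N\log(1+t)$ is therefore subharmonic, or identically $-\infty$, along every leaf.

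\begin{proposition}\label{decay}
For all $x\in M$ and $\tau\in\HH$,
$$
R(\tau,x)\le C+N\log(1+t)-\beta\,t\,b(x).
$$
\end{proposition}

\begin{proof}
Fix $\tau,\tau_1\in\HH$, with imaginary parts $t,t_1$. Let $\varpi^r_\tau$ be the harmonic measure at $\tau$ of the half-disc $\HH\cap\{|\cdot|<r\}$, restricted to the arc. As $r\to\infty$, it has density $\frac{2t\sin\theta}{\pi r}(1+O(1/r))$ at $re^{i\theta}$, uniformly in $\theta$. Since $\ell$ vanishes on $\R$,
$$
\ell(\tau_1,x)\le\int\ell\,d\varpi^r_{\tau_1}\le\big(1+O(1/r)\big)\frac{t_1}{t}\int\ell\,d\varpi^r_\tau .
$$
Since $R$ is bounded above on $\R\times M$,
$$
R(\tau,x)-N\log(1+t)\le C+\int(R+\beta\ell)^+\,d\varpi^r_\tau-\beta\int\ell\,d\varpi^r_\tau .
$$
By (\ref{integral}), the first integral on the right has $L^1(M)$ norm $O(1/r)$. So it tends to zero along $r=2^j$ for almost every $x$. For such $x$,
$$
e^{R(\tau,x)}\le e^C(1+t)^Ne^{-\beta t\,\ell(\tau_1,x)/t_1},
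$$
with $C$ independent of $\tau$ and $\tau_1$. Both sides are continuous in $x$, so this holds everywhere. Now take the infimum of the right hand side over $\tau_1$.
\end{proof}

The next statement says that a definite part of $M$ is reached at time $t$ by leaves which have not yet gone far in $\wc$.

\begin{proposition}\label{tight}
For $0<\eta<1$, the invariant sets $E_t=\{b\le\eta/t\}$ satisfy $\inf_{t>0}\nu_t(E_t)>0$.
\end{proposition}

\begin{proof}
If $b(x)=\infty$ then $e^R$ vanishes on the open leaf of $x$, and we may ignore such points. Otherwise $R-N\log(1+t)+\beta tb$ is subharmonic and bounded above on the leaf. Let $0<t<T$, and let $P(ds)$ be the harmonic measure of the line $\R+it$ seen from $iT$. The Poisson and Jensen inequalities give
$$
e^{R(iT,x)+\beta(T-t)b(x)}\le(T/t)^N\int e^{R(it,\varphi_sx)}P(ds).
$$
Integrating over an invariant Borel set $E$, we get
\begin{equation}\label{transfer}
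\int_Ee^{\beta(T-t)b}\,d\nu_T\le(T/t)^N\nu_t(E).
\end{equation}
With $E=M$ and $t=T/2$, this gives $\nu_T(\{b>\Lambda/T\})\le Ce^{-\beta\Lambda/2}$. So we can fix $\Lambda\ge1$ such that $\nu_T(\{b\le\Lambda/T\})\ge c$ for all $T$. Now apply (\ref{transfer}) with $E=E_t$ and $T=\Lambda t/\eta$.
\end{proof}

\begin{corollary}\label{polar}
The set $\{h=0\}$ is not pluripolar.
\end{corollary}

\begin{proof}
Otherwise there is an $\omega$-plurisubharmonic $u\le0$, not identically $-\infty$, which equals $-\infty$ on this set \cite{GZ}. Along a leaf, $u+w-ta$ is subharmonic and nonpositive, so it is bounded by the supremum of its boundary values. By (\ref{hab}), on $\varphi_{it}(E_t)$ we then have $u\le\eta+\sup\{u(x):h(x)\le\eta/t\}$. The right hand side tends to $-\infty$. By Proposition \ref{tight}, the sets $\varphi_{it}(E_t)$ have mass at least $c$ for the finite measure $e^{-\ve\phi_\infty}\mu$. This is impossible, because $u$ is finite almost everywhere.
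\end{proof}

\section{The minimum set of an analytic Hamiltonian}\label{smin}

{\it From here to the end of Section \ref{sproof} we also assume that $\omega$ and $h$ are real analytic, and that $h$ is not constant.}

Then $\wc$ is a complexification of $M$. Choose a connected Stein neighbourhood $\nc$ of $M$ in $\wc$, with an antiholomorphic involution $\sigma$ whose fixed set is $M$, on which $h$ has a holomorphic extension $H$. Fix $0<\eta<1$ and a compact $\sigma$-invariant set $\nc_0\subset\nc$ containing $\{\log(1+|q|^2_\omega)\le3\eta\}$. The definition of $b$ and the Schwarz reflection principle give at once:

\begin{lemma}\label{reflect}
The lifted leaf $\tau\mapsto\widetilde\varphi_\tau(x)$ extends holomorphically to the strip $|\im\tau|<3\eta/b(x)$, by $\widetilde\varphi_{\bar\tau}(x)=\sigma(\widetilde\varphi_\tau(x))$. It maps this strip into $\nc_0\cap\{H=h(x)\}$.
\end{lemma}

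\begin{theorem}\label{coiso}
The set $\{h=0\}$ contains a (locally closed) real analytic submanifold $S$ which is coisotropic and satisfies $TS+J_0TS=TM|_S$.
\end{theorem}

\begin{proof}
Let $\xc$ be the space of holomorphic maps $\Gamma:\{|\im\zeta|<3\}\to\nc_0$ with $\Gamma(\bar\zeta)=\sigma(\Gamma(\zeta))$. By Montel's theorem it is a compact metrizable space. We write $\Gamma\subset A$ if the image of $\Gamma$ lies in $A$. For $x\in E_t$, Lemma \ref{reflect} gives an element $\Gamma^t_x(\zeta)=\widetilde\varphi_{t\zeta}(x)$ of $\xc$. Let $\lambda_t$ be the image of $\nu_t|_{E_t}$ under $x\mapsto\Gamma_x^t$, and let $\lambda$ be a weak limit along a sequence $t\to\infty$. We pass to further subsequences without comment. By Proposition \ref{tight}, $\lambda\neq0$. By (\ref{hab}), $\Gamma\subset\{H=0\}$ for $\lambda$-almost every $\Gamma$. We need two more properties of $\lambda$.

\medskip
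\noindent{\it (i) If $A\subset\nc$ is a closed analytic subset, then $\lambda\{\Gamma:\Gamma(i)\in A,\ \Gamma\not\subset A\}=0$.}

Let $m_t(x)=\sup_{|s|\le t}e^{R(s+it,x)}$. The function $e^R(1+\im\tau)^{-N}$ is subharmonic, so $m_t(x)$ is at most $C$ times the average of $e^{R(\cdot,x)}$ over the rectangle $[-2t,2t]\times[t/2,3t/2]$. Hence $\int m_t\,\omega^n\le C$. Let $\lambda'$ be a weak limit of the images of $m_t\,\omega^n|_{E_t}$ in $\xc$. By the invariance of $\omega^n$ and $E_t$ under the real flow,
$$
\int f(\Gamma)\,d\lambda\le\int f\big(\Gamma(\cdot+s)\big)\,d\lambda',\qquad 0\le s\le1,
$$
for all continuous $f\ge0$, and so for all Borel $f\ge0$. Take for $f$ the characteristic function of the set in (i), and integrate in $s$. The right hand side then vanishes, because $\Gamma^{-1}(A)$ is discrete if $\Gamma\not\subset A$.

\medskip
\noindent{\it (ii) If $Y\subset\nc$ is a complex submanifold then, for $\lambda$-almost every $\Gamma$ with $\Gamma(i)\in Y$, the space $T_{\Gamma(i)}Y$ is coisotropic for $\omega_\C$ and projects onto the tangent space of $M$.}

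Under $\lambda_t$, the point $\Gamma(i)$ lies on the graph of $\partial\phi_t$, and the law of its projection is at most $e^{-\ve\phi_\infty}\mu$. Since $\partial\phi_t\to\partial\phi_\infty$ almost everywhere, under $\lambda$ the point $\Gamma(i)$ lies on the graph of $\partial\phi_\infty$, and the law of its projection is absolutely continuous.

A function whose Laplacian is a measure coincides with a $C^2$ function outside a set of arbitrarily small measure \cite{ABC}. The two gradients agree almost everywhere on the set of coincidence. So almost every $z$ over which the graph of $\partial\phi_\infty$ meets $Y$ is a density point of a set over which this graph lies in $Y$ and coincides with the graph of $\partial u$, for some real $C^2$ function $u$. The tangent space $T$ to the latter graph at the point over $z$ is then contained in $TY$. It projects onto $T_zM$ and is Lagrangian for $\re\omega_\C$. A vector which is $\omega_\C$-orthogonal to $TY$ is $\re\omega_\C$-orthogonal to $T$, so it belongs to $T\subset TY$. This proves (ii).

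\medskip
Among the irreducible closed analytic subsets $Y\subset\{H=0\}$ with $\lambda\{\Gamma\subset Y\}>0$, choose one of least dimension. Then $\lambda\{\Gamma\subset A\}=0$ for every proper analytic subset $A$ of $Y$. Since $\Gamma\subset Y$ implies $\Gamma\subset\sigma(Y)$, we get $\sigma(Y)=Y$. By (i), $\Gamma(i)$ is a regular point of $Y$ for almost every $\Gamma\subset Y$.

Let $A_1\subset Y$ be the analytic subset on which the Poisson brackets of local generators of the ideal of $Y$ vanish. By (ii) and then (i), almost every $\Gamma\subset Y$ lies in $A_1$. Hence $A_1=Y$, and $Y$ is coisotropic at all its regular points. Let $A_2\subset Y$ be the analytic subset where $Y$ is singular or $\pi|_Y$ is not a submersion. By (ii), $A_2\ne Y$. So there are $\Gamma\subset Y$ and $s\in\R$ with $\Gamma(s)\notin A_2$.

The point $\Gamma(s)$ belongs to $M$. Near it, $Y$ is smooth and $\sigma$-invariant, so it is the complexification of the real analytic submanifold $S=Y\cap M$. We have $h|_S=0$. Since $\omega_\C$ is the complexification of $i\omega$, $S$ is coisotropic. Finally, $TS+J_0TS=d\pi(TY)=TM$.
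\end{proof}

\section{Dependence of the leaves on the initial point}\label{scross}

We will need bounds for the derivatives of rescaled leaves with respect to a parameter. They must be uniform in the scale and polynomial in the time. We deduce them from two extension theorems, which we recall.

Let $D\subset\C$ be a disc, strip or half-plane, and $\Delta\Subset D$ an open disc. Let $I$ be a compact real interval, and $\ec$ an open ellipse with foci at the ends of $I$. Let $u_\Delta$ and $u_I$ be the relative extremal functions of $\Delta$ in $D$ and of $I$ in $\ec$, with values in $[0,1)$. Put
$$
\XX=(D\times I)\cup(\Delta\times\ec),\qquad \widehat\XX=\{(\zeta,y)\in D\times\ec:\ u_\Delta(\zeta)+u_I(y)<1\}.
$$
The domain $\widehat\XX$ is pseudoconvex and contractible, and it contains $\XX$. The {\it cross theorem} \cite{Si,JP} says that a function on $\XX$ which is holomorphic on $\Delta\times\ec$, and on $D\times\{y\}$ for each $y\in I$, extends holomorphically to $\widehat\XX$, with the same supremum norm. {\it Ivashkovich's theorem} \cite{Iv} says that a meromorphic map from a domain in $\C^k$ to a compact K\"ahler manifold extends meromorphically to the envelope of holomorphy of the domain.

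\begin{proposition}\label{markov}
Fix an open disc $\Delta\Subset\HH$ and $C_1\ge1$. Let $F:\HH\times(-2\varrho,2\varrho)\to M$ and $w:\HH\times(-2\varrho,2\varrho)\to\R$ be smooth. Assume that, for each $y$, the map $F(\cdot,y)$ is holomorphic and
$$
\ddb\,w(\cdot,y)=F(\cdot,y)^*\omega,\qquad 0\le w(\zeta,y)\le A\,\im\zeta .
$$
Assume also that $F$ and $w$ extend to $\Delta\times\{y\in\C:|y|<2\varrho\}$, with $F$ holomorphic, $\ddb w=F^*\omega$ and $w\le C_1$ there. Then
$$
|\partial_yF(\zeta,0)|_\omega\le\frac{C}{\varrho}\,\frac{1+|\zeta|^2}{\im\zeta}\,e^{CA\,\im\zeta},\qquad\zeta\in\HH,
$$
where $C$ depends only on $(M,\omega)$, $\Delta$ and $C_1$.
\end{proposition}

\begin{proof}
Take $D=\HH$ and $I=[-\varrho,\varrho]$, and let $\ec$ have major semiaxis $5\varrho/4$. For $y_0\in I$, consider the set of $\zeta_0\in\HH$ such that $F$ extends holomorphically near $(\zeta_0,y_0)$. It is open and contains $\Delta$. It is also closed, as one sees by applying the cross theorem in a chart of $M$, with $D$ a small disc around a limit point. Hence $F$ is holomorphic on a connected neighbourhood of $\XX$ in $\widehat\XX$. By the cross theorem, the envelope of holomorphy of this neighbourhood is $\widehat\XX$. By Ivashkovich's theorem, $F$ extends meromorphically to $\widehat\XX$.

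The closed positive current $F^*\omega$ has a plurisubharmonic potential $\Psi_0$ on $\widehat\XX$. The difference $w-\Psi_0$ is pluriharmonic on $\Delta\times\ec$, and harmonic on $\HH\times\{y\}$ for $y\in I$. So it is the real part of a function on $\XX$ to which the cross theorem applies. Adding the real part of its extension to $\Psi_0$, we obtain a potential $\Psi$ for $F^*\omega$ on $\widehat\XX$ which equals $w$ on $\XX$.

On $\XX$ we have $\Psi-A\,\im\zeta\le C_1$. The cross theorem, applied to smaller crosses, shows that every point of $\widehat\XX$ is in the holomorphic hull of a compact subset of $\XX$. In a pseudoconvex domain this hull equals the plurisubharmonic hull \cite[Theorem 4.3.4]{Ho}. Therefore
$$
\Psi\le L:=C_1+A\,\im\zeta\qquad\mbox{on }\widehat\XX .
$$

Now fix $\zeta$. We have $1-u_\Delta(\zeta)\ge c\,\im\zeta/(1+|\zeta|^2)$ and $u_I(y)\le C|y|/\varrho$. So the slice of $\widehat\XX$ over $\zeta$ contains the disc $|y|<r$, where $r=c\varrho\,\im\zeta/(1+|\zeta|^2)$. On this disc $f=F(\zeta,\cdot)$ is holomorphic, being a meromorphic map of one variable. The function $v=\Psi(\zeta,\cdot)$ satisfies $\ddb v\ge f^*\omega$, $v\le L$ and $v(0)\ge0$. By Jensen's formula, the area of $f$ over $|y|<r/2$ is at most $CL$. The curvature of $\omega$ is bounded, so $\log|f'|^2_\omega+Cv$ is subharmonic. The mean value inequality on $|y|<r/2$ and the concavity of the logarithm now give $|f'(0)|_\omega^2\le CLr^{-2}e^{CL}$, which proves the proposition.
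\end{proof}

\section{Rescaled flows and entire curves}\label{sproof}

Let $S$ be as in Theorem \ref{coiso}. It has positive codimension, since $h$ is not constant. Take real analytic coordinates $(y,\xi)$ in which $S=\{\xi=0\}$, and write
$$
h=h_d(y,\xi)+O(|\xi|^{d+1}),
$$
where $h_d\not\equiv0$ is homogeneous of degree $d$ in $\xi$. Since $h\ge0$, {\it the degree $d$ is even.}

As $TS$ spans $TM$ over $\C$, no open part of $S$ lies in a proper complex analytic subset. We may therefore centre the coordinates at a point of $S$ where $\mu\ne0$ and $h_d(0,\cdot)\not\equiv0$, and order them so that $\partial_{y_1},\dots,\partial_{y_n}$ form a complex basis of the tangent space of $M$ there. Fix $e_*=(0,\xi_*)$ with $h_d(e_*)\neq0$. For $e=(y,\xi)$ near $e_*$ and small real $\delta$, let $x(e,\delta)$ be the point with coordinates $(y,\delta\xi)$. For $\delta\ne0$ put
$$
\widetilde F(\zeta,e,\delta)=\widetilde\varphi_\tau\big(x(e,\delta)\big),\qquad F=\pi\circ\widetilde F,\qquad \tau=\zeta/\delta^{d-1}.
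$$
Since $d-1$ is odd, these maps are defined on the upper half-plane for $\delta>0$, and on the {\it lower} half-plane for $\delta<0$. We regard $w$ as a function of $(\zeta,e,\delta)$, and define
$$
A(e,\delta)=\frac{a(x(e,\delta))}{|\delta|^{d-1}},\qquad B(e,\delta)=\frac{b(x(e,\delta))}{|\delta|^{d-1}},
$$
$$
U=\log\Big(e^{\psi\circ F}\,\big|\det(\partial_{y_j}F^k)_{1\le j,k\le n}\big|^2\Big)+\ve w .
$$
The function $U$ does not depend on the holomorphic chart on $M$, and it is subharmonic in $\zeta$. Up to a constant, $U-R$ is the logarithm of the squared $\omega_t$-norm of $\partial_{y_1}F\wedge\dots\wedge\partial_{y_n}F$. By Lemma \ref{schwarz} and Proposition \ref{decay},
\begin{equation}\label{apriori}
U+\beta B\,|\im\zeta|\le C_\delta\log(2+|\zeta|).
\end{equation}
Our aim is to remove the dependence on $\delta$ from this estimate.

\begin{lemma}\label{local}
There is $r>0$ such that $\widetilde F$ extends holomorphically to a neighbourhood of the closed polydisc of radius $r$ around $(0,e_*,0)$. The function $w$ extends to this polydisc as a bounded potential for $F^*\omega$, and the resulting extension of $U$ is bounded. Moreover, $A(e_*,\delta)\ge c>0$ for all small $\delta\neq0$.
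\end{lemma}

\begin{proof}
We have $X_h=\sum_k(\partial h/\partial\xi_k)X_{\xi_k}+O(|\xi|^d)$. The fields $X_{\xi_k}$ are independent, and they are tangent to $S$ because $S$ is coisotropic. Hence $X_h(y_j)=O(|\xi|^{d-1})$ and $X_h(\xi_k)=O(|\xi|^d)$. In the coordinates $e$, the field $\delta^{1-d}X_h$ is therefore analytic in $(e,\delta)$, also at $\delta=0$. At $(e_*,0)$ its $y$-component is not zero, since $\partial_\xi h_d(e_*)\ne0$.

So for small real $\zeta$, $\widetilde F$ is real analytic in $(\zeta,e,\delta)$, and it has a holomorphic extension to a polydisc. For real $e$ and real $\delta\ne0$, this extension agrees with the lifted leaf, since both have the same values for real $\zeta$. By (\ref{action}), $w=\kappa_0\circ F-\re{\mathcal S}$, where
$$
{\mathcal S}=\kappa_0(x(e,\delta))+2i\zeta\,\delta^{1-d}h(x(e,\delta))+2\int_0^\zeta p_j\,\partial_\zeta F^j\,d\zeta
$$
extends holomorphically to the polydisc. By the choice of coordinates, $U$ is finite at the centre. It is continuous there, so it is bounded if $r$ is small.

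Finally, $F(\cdot,e_*,0)$ is not constant, so $w(\cdot,e_*,0)$ is not harmonic on either half of the disc $|\zeta|<r$. On each half it is a limit of nonnegative functions. Hence it is positive somewhere on each half, which gives the lower bound for $A$.
\end{proof}

\begin{lemma}\label{uniform}
For all real $e$ in a neighbourhood of $e_*$ and all small $\delta\ne0$, we have $B(e,\delta)\le C$. Moreover, with constants independent of $\delta$,
\begin{equation}\label{final}
U(\zeta,e_*,\delta)\le C+4n\log(2+|\zeta|)+2n\log^+\frac1{|\im\zeta|}-c\,|\im\zeta| .
\end{equation}
\end{lemma}

\begin{proof}
We treat $\delta>0$. For $\delta<0$ one replaces $\zeta$ by $-\zeta$. Let $Q$ be the open real cube of radius $r/2$ around $e_*$.

Suppose that $A(\cdot,\delta)\le A'$ on a cube of radius $2\varrho$ around $e$, contained in $Q$. Apply Proposition \ref{markov} to each of the variables $y_1,\dots,y_n$, with $\Delta$ a fixed disc in $\HH\cap\{|\zeta|<r\}$. Lemma \ref{local} provides the required extension. With $\theta=\min\{r/4,1/A'\}$, we get
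\begin{equation}\label{low}
U(\zeta,e,\delta)\le C+2n\log\frac{1+|\zeta|^2}{\varrho\,\im\zeta},\qquad 0<\im\zeta\le\theta .
\end{equation}
By (\ref{apriori}), the subharmonic function $U+\beta B\,(\im\zeta-\theta)-4n\log|\zeta+i|$ grows at most logarithmically. Note that $B$ is finite, because $U\not\equiv-\infty$. The Phragm\'en--Lindel\"of principle on $\{\im\zeta>\theta\}$ gives
\begin{equation}\label{high}
U(\zeta,e,\delta)\le C+2n\log\frac{|\zeta+i|^2}{\varrho\,\theta}-\beta B(e,\delta)(\im\zeta-\theta),\qquad\im\zeta\ge\theta .
\end{equation}
At $\zeta=ir/2$ the left hand side is bounded below, by Lemma \ref{local}. Therefore
\begin{equation}\label{self}
A(e,\delta)\le B(e,\delta)\le C+C\log\frac{2+A'}{\varrho}.
\end{equation}

Let $\rho(e)$ be the distance from $e$ to $\partial Q$ in the maximum norm, and let $m=\sup_Q\rho A(\cdot,\delta)$. This is finite, since $a$ is bounded. Suppose that $m\ge2$, and choose $e$ with $\rho(e)A(e,\delta)\ge m/2$. We may then take $\varrho=\rho(e)/4$ and $A'=4A(e,\delta)$, and we have $1/\varrho\le A'$. So (\ref{self}) bounds $A(e,\delta)$ by a constant, and hence $m\le C$.

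Thus $A\le C$ on the cube of radius $r/4$. By (\ref{self}), $B\le C$ on the cube of radius $r/8$. Finally, (\ref{final}) follows from (\ref{low}) and (\ref{high}), since $B(e_*,\delta)\ge A(e_*,\delta)\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We derive a contradiction from the standing assumptions. By Lemmas \ref{uniform} and \ref{reflect}, there is a strip $D=\{|\im\zeta|<\eta'\}$ such that, for all real $e$ near $e_*$ and all small $\delta\ne0$, the map $\widetilde F(\cdot,e,\delta)$ extends to $D$ with values in $\nc_0$.

Embed $\nc$ in some $\C^k$, and apply the cross theorem in the variables $(\zeta,y_j)$. We find that $\widetilde F$ and the derivatives $\partial_{y_j}\widetilde F$, taken at $e=e_*$, are locally bounded on $D$, uniformly in $\delta$. Near $\zeta=0$ they converge as $\delta\to0$, by Lemma \ref{local}. By Vitali's theorem they converge locally uniformly on $D$, and {\it the limits from $\delta>0$ and from $\delta<0$ are the same.}

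From now on let $e=e_*$. By (\ref{action}),
$$
\partial_\zeta w=-i\delta^{1-d}h(x(e_*,\delta))-q(\partial_\zeta F).
$$
The right hand side is real analytic on $D$. So this formula continues $w$ to a real analytic potential for $F^*\omega$ on $D$, which also converges as $\delta\to0$. Consequently $U_\delta=U(\cdot,e_*,\delta)$ is subharmonic on $\{\im\zeta>-\eta'\}$ for $\delta>0$, and on $\{\im\zeta<\eta'\}$ for $\delta<0$. On $D$, the functions $e^{U_\delta}$ converge locally uniformly to one function, which is positive at $0$.

Together with (\ref{final}), this shows that the $U_\delta$ are locally bounded above, and that they do not tend to $-\infty$. Along sequences $\delta\to0^+$ and $\delta\to0^-$, they therefore converge in $L^1_{\rm loc}$ to subharmonic functions on the two half-planes. These agree on $D$. They define a subharmonic function $U_0\not\equiv-\infty$ on $\C$, which satisfies (\ref{final}) almost everywhere.

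By (\ref{final}), the mean of $U_0$ over the disc $|\zeta|<T$ is at most $C\log T-cT$ for large $T$. But these means are finite and increase with $T$. This contradiction shows that $K_M$ is not pseudoeffective.
\end{proof}

\section{Consequences and examples}\label{sex}

By an {\it analytic ray} we mean a smooth geodesic ray whose initial metric and initial velocity are real analytic, the velocity being nonconstant. Applying Theorem \ref{main} to $h$ and to $-h$, we get the following.

\begin{corollary}
Let $M$ be a compact connected K\"ahler manifold which is not uniruled. For every real analytic K\"ahler form and every nonconstant real analytic $h$, the geodesic generated by the imaginary time flow of $h$ has finite lifespan, both forwards and backwards.
\end{corollary}

This covers all manifolds of nonnegative Kodaira dimension. For these $K_M$ is obviously pseudoeffective, and \cite{BDPP,Ou} are not needed.

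\begin{corollary}
There is a polarized surface with no constant scalar curvature K\"ahler metric in its class, and with no analytic ray starting from any K\"ahler metric. Hence the equivalence proposed in \cite{Do1}, between the absence of such a metric and the existence of a destabilizing geodesic ray, is false in the real analytic category.
\end{corollary}

\begin{proof}
Ross \cite{Ro} found curves $\Sigma$ of genus at least two, and polarizations of $\Sigma\times\Sigma$ whose classes contain no constant scalar curvature K\"ahler metric. The canonical bundle of $\Sigma\times\Sigma$ is ample, so Theorem \ref{main} applies.
\end{proof}

\begin{example}\label{product}
Let $Y$ be a compact K\"ahler manifold with a real analytic metric, and give $\C{\mathbb P}^1$ the round metric. Every convex real analytic function of the height on $\C{\mathbb P}^1$, if not constant, generates an analytic ray on $\C{\mathbb P}^1\times Y$ \cite{Gu}. So the conclusion of Theorem \ref{main} cannot be strengthened to rational connectedness.
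\end{example}

Uniruledness is a bimeromorphic invariant, and uniruled K\"ahler surfaces are bimeromorphic to products of $\C{\mathbb P}^1$ with a curve. Theorem \ref{main} and Example \ref{product} therefore give a characterization in low dimensions.

\begin{corollary}
A compact Riemann surface carries an analytic ray if and only if it is $\C{\mathbb P}^1$. A compact K\"ahler surface is bimeromorphic to one which carries an analytic ray if and only if it is uniruled.
\end{corollary}

The hypothesis of analyticity cannot be dropped. The following local form of the toric rays of \cite{Gu,BFMN} exists on every compact K\"ahler manifold.

\begin{example}\label{smooth}
Choose $\omega$ in its class so that $\kappa_0=|z|^2$ on a small coordinate ball. Let $h=\chi(|z|^2)$, where $\chi\geq0$ is smooth, convex, nonincreasing, and vanishes near the boundary of the ball, and extend $h$ by zero. Then $\varphi_\tau(z)=e^{-i\tau\chi'(|z|^2)}z$, which is a diffeomorphism for all $\tau\in\overline\HH$. As a function of $\log|z|^2$, the potential $\kappa_t$ is the Legendre transform of $\rho\log\rho-\rho+2t\chi(\rho)$. It is smooth and strictly plurisubharmonic for all $t\ge0$, and equals $\kappa_0$ near the boundary of the ball. We obtain a smooth geodesic ray.
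\end{example}

In this example the minimum set of $h$ is large. Corollary \ref{polar}, whose proof did not use analyticity, shows that some such degeneracy is unavoidable.

\begin{theorem}
Let $\phi_t$ be a smooth geodesic ray on a compact connected K\"ahler manifold $M$. If the set where $\dot\phi_0$ attains its maximum is pluripolar, for instance if $\dot\phi_0$ is a Morse function, then $M$ is uniruled.
\end{theorem}

\begin{remark}
Compactness is also essential. The complexification of a compact Lie group has trivial canonical bundle, and it carries the rays described in \cite{MN}. The families of flat complex structures used in the quantization of abelian varieties do not contradict Theorem \ref{main} either, since their quadratic Hamiltonians are defined only on a covering space.
\end{remark}

\begin{remark}
The proof gives no estimate for the lifespan. We also do not know whether every uniruled manifold is bimeromorphic to one which carries an analytic ray.
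\end{remark}

\end{document}
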